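# Lower large deviations for geometric functionals without monotonicity or bounded scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine lower-tail large deviation rates for stabilizing functionals of a Poisson process. The score need not be monotone or bounded in terms of its stabilization radius. We assume instead that inserting a few random points raises the local energy, on average, by at most a constant factor. This gives the entropy formula for the rate of Poisson–Voronoi face numbers and skeleton volumes in every dimension, of Delaunay simplex counts, and of the length of the Gabriel graph. We also show that the entropy formula is false for high powers of the Voronoi cell diameter, and we identify the correct, non-convex rate.

## 1. Introduction

Let $X$ be a unit-intensity Poisson process on $\mathbb R^d$, with law $\mathbb P$, and let $W_n=[-n/2,n/2]^d$. A *score* is a measurable, translation-invariant function $\xi(x,\varphi)\in[0,\infty]$, defined for locally finite $\varphi\subset\mathbb R^d$ and $x\in\varphi$. We study
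$$H_n=n^{-d}\sum_{x\in X\cap W_n}\xi(x,X).$$
For a stationary point process law $Q$, let $h(Q)$ be its specific relative entropy with respect to $\mathbb P$. Its energy density is $e(Q)=\mathbb E_Q\sum_{x\in\varphi\cap W_1}\xi(x,\varphi)$. Put
$$I(a)=\inf\{h(Q):e(Q)\le a\},\qquad J(a)=\inf\{h(Q):e(Q)\le a,\ Q(\{\emptyset\})=0\}.$$

### Previous results

Georgii and Zessin [GZ] proved the process-level large deviation principle, which covers bounded local scores. Full large deviation principles are also known for nearly additive Euclidean functionals [SeY], for certain stabilizing functionals including nearest-neighbour lengths [ScY], and for bounded functions of planar Delaunay triangles [DG]. The last result relies on Euler's formula and is restricted to $d=2$.

Hirsch, Jahnel and Tóbiás [HJT, Theorem 1.1] proved that if $\xi$ is an increasing limit of bounded finite-range scores, then
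$$\limsup_{n\to\infty} n^{-d}\log\mathbb P(H_n\le a)\le -I(a).\tag{1}$$
They proved the matching lower bound for locally bounded increasing scores of finite range, and for stabilizing scores with a regular, decreasing stabilization radius $R$ under two assumptions:

- *Weak decrease:* inserting a point raises at most a fixed number $k$ of scores.
- *$R$-boundedness:* $\xi=o(M^d)$ uniformly on $\{R\le M\}$.

Hirsch and Willhalm [HW], working on the torus, allow any bound on $\xi$ in terms of $R$. They assume a sprinkling of points that bounds all stabilization radii and raises the functional by only $o(1)$. They verify this for all powers of $k$-nearest-neighbour edge lengths and of spherical contact distances.

Both lower bounds for stabilizing scores require $\xi$ to be bounded on $\{R\le M\}$. This fails for the number of faces of a Voronoi cell, for its total edge length in $d=3$, and for the Gabriel graph. In each case a point can have arbitrarily many neighbours within a fixed distance.

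### What is new

We remove both weak decrease and boundedness in terms of $R$. Instead of sprinkling throughout the window, we modify a configuration only in a thin shell, using a Whitney decomposition adapted to the configuration. Since the shell carries a small share of the energy, we can afford to multiply that share by a large constant.

The idea of inserting points comes from [HJT, HW], and tiling by independent blocks is classical [GZ]. Our shell is similar in purpose to screening for Coulomb gases [LS], and in geometry to graded quadtree meshes [BEG].

## 2. Results

Write $B(x,r)$ for the closed ball, $\varphi(A)=\#(\varphi\cap A)$, and $V(x,\varphi)$ for the Voronoi cell of $x$. The hypotheses involve parameters that may be chosen to suit $\xi$:
$$\theta\in(0,\tfrac14],\quad r_0\ge0,\quad q\in\{1,2,\dots\},\quad b\in\{1,\infty\},\quad g:[0,\infty)\to[0,\infty).$$
Radii $r$ are always positive.

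Call $\varphi$ *$r$-dense at $x$* if it meets every open ball of radius $\theta r$ contained in $B(x,r)$.

**(S) Stabilization.** If $r\ge r_0$, $\varphi$ is $r$-dense at $x\in\varphi$, and $\psi\cap B(x,r)=\varphi\cap B(x,r)$, then $\xi(x,\psi)=\xi(x,\varphi)$.

Under (S), for $r\ge r_0$ the local energy
$$\mathcal E_{z,r}(\psi)=\sum_{x\in\psi\cap B(z,r)}\xi(x,\psi)\,\mathbf 1\{\psi\text{ is $r$-dense at }x\}$$
depends only on $\psi\cap B(z,2r)$.

The function $g$ must be nondecreasing and satisfy
$$\xi(x,\varphi)\ge\int_{V(x,\varphi)}g(|y-x|)\,dy\qquad\text{for all }x\in\varphi.\tag{2}$$
The choice $g=0$ is always allowed. Define
$$\mu_\varphi(A)=\sum_{x\in\varphi\cap A}\bigl(1+\xi(x,\varphi)\bigr)+\int_A\bigl(1+g(\operatorname{dist}(y,\varphi))\bigr)\,dy .$$

A *seed* of a cube of side $s$ consists of $q$ independent uniform points in the concentric cube of side $\min(s,b)$. In the examples we take $q=1$, $b=\infty$ and $g=0$ unless stated otherwise. A seed is then one uniform point of the cube.

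**(A) Averaged insertion bound.** For every $m$ there is $C_m<\infty$ with the following property. Let $z\in\mathbb R^d$ and $r\ge r_0$. Let $\omega$ be the union of independent seeds of at most $m$ disjoint cubes with sides in $[r/m,r]$. Then, for $\mathbb P$-almost every $\varphi$,
$$\mathbb E_\omega\,\mathcal E_{z,r}(\varphi\cup\omega)\le C_m\bigl(1+\mu_\varphi(B(z,2r))\bigr).\tag{3}$$
If $r\le4r_0$, we also require (3) with $\varphi$ replaced, on the left only, by any subset of $\varphi$. This last clause is void when $r_0=0$.

The function $J$ is convex and nonincreasing. As a map into $[0,\infty]$, it is therefore continuous at every $a>0$ other than $a_*=\inf\{a:J(a)<\infty\}$. Let $N_{n,\delta}$ be the event that the configuration meets every open ball of radius $\delta n$ contained in $W_n$.

**Theorem 1.** *Assume* (S) *and* (A).

(i) *For all $a>0$ with $a\ne a_*$,*
$$\lim_{\delta\downarrow0}\liminf_{n\to\infty}\frac{\log\mathbb P(H_n\le a,\,N_{n,\delta})}{n^d}=\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac{\log\mathbb P(H_n\le a,\,N_{n,\delta})}{n^d}=-J(a).$$

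(ii) *If $J\le1$ on $(0,\infty)$, then $I=J$ there, and*
$$\lim_{n\to\infty}n^{-d}\log\mathbb P(H_n\le a)=-I(a)\qquad\text{for all }a>0.\tag{4}$$

(iii) *If $g$ is unbounded, then for all $a>0$ with $a\neq a_*$,*
$$\lim_{n\to\infty}n^{-d}\log\mathbb P(H_n\le a)=-\min\{1,J(a)\}.\tag{5}$$

*The same statements hold with $H_n<a$.*

The empty process has entropy $1$ and energy $0$. The condition in (ii) says that nonempty processes can come arbitrarily close to doing as well. It is necessary for $I=J$, because $I\le1$.

Let $v_i$ be the $i$th intrinsic volume and $\mathcal F_j(P)$ the set of $j$-dimensional faces of a polytope $P$. Unbounded Voronoi cells are given score $\infty$.

**Theorem 2.** *Let $d\ge2$.*

(a) *Formula* (4) *holds for*
$$\xi_{i,j}(x,\varphi)=\sum_{F\in\mathcal F_j(V(x,\varphi))}v_i(F),\qquad 0\le i\le j\le d,\quad i<d.$$

(b) *Formula* (4) *holds for $\xi(x,\varphi)=\frac12\sum_{y\sim x}|x-y|^\alpha$ in the Gabriel graph and in the relative neighbourhood graph, for $0\le\alpha\le d$.*

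(c) *For $\xi(x,\varphi)=(\operatorname{diam}V(x,\varphi))^\alpha$ with $\alpha>d$, formula* (5) *holds for every $a>0$. For all small $a>0$ the rate equals $1$, whereas $I(a)<1$. So* (4) *is false, and the rate is not convex.*

In (a), the case $i=0$ counts Voronoi $j$-faces, or equivalently Delaunay $(d-j)$-simplices. The case $i=j$ measures the volume of the $j$-skeleton. Of the scores in Theorem 2, [HJT] covers the intrinsic volumes of the whole cell and the relative neighbourhood graph with $\alpha<d$. Planar face counts are within the scope of [DG]. To my knowledge the remaining cases are new.

The next statement relates our hypotheses to those of [HJT].

**Proposition 3.** *Assume* (S). *Suppose that $\xi$ is weakly decreasing, and that $\xi(x,\varphi)\le\beta(r)$ whenever $r\ge r_0$ and $\varphi$ is $r$-dense at $x$, where $\beta(r)\le C(1+r^d)$. Then* (A) *holds. If also $\beta(r)=o(r^d)$, then Theorem 1*(ii) *applies.*

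*Theorem 1*(ii) *also applies to all powers $\alpha\ge0$ of edge lengths in the undirected and bidirectional $k$-nearest-neighbour graphs and in the random geometric graph, and to clique counts in the latter.*

For small $\theta$, the cone-based stabilization radii used in [HJT] are at most $r$ at $r$-dense points. For scores stabilized by these radii, Theorem 1 thus strictly contains [HJT, Theorem 1.3].

## 3. Preliminaries

For a point process $Y$, let $\operatorname{Ent}_A(Y)$ be the relative entropy of the law of $Y\cap A$ with respect to that of $X\cap A$. Thus $h(Q)=\lim n^{-d}\operatorname{Ent}_{W_n}(Y)$ for $Y\sim Q$.

We use the following standard facts; see [GZ]. The function $h$ is affine. It equals $\lambda\log\lambda-\lambda+1$ for the Poisson process of intensity $\lambda\ge0$. If $h(Q)<\infty$, then $Q\ll\mathbb P$ on every bounded window. The variational formula for relative entropy gives
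$$\mathbb E\,Y(A)\le \operatorname{Ent}_A(Y)+\log\mathbb E\exp(X(A))\le\operatorname{Ent}_A(Y)+2|A|.\tag{6}$$
In particular, $Q$ has intensity at most $h(Q)+2$.

In Sections 3–5 we assume (S) and (A).

**Lemma 4.** *Let $Q$ be stationary with $Q(\{\emptyset\})=0$.*

(a) *For every $\delta>0$, $Q(N_{L,\delta})\to1$ as $L\to\infty$.*

(b) *$Q$-almost surely, for each $x\in\varphi$ there is an integer $r\ge r_0$ such that $\varphi$ is $r$-dense at $x$.*

(c) *If $h(Q)<\infty$, each inequality required in* (A) *holds $Q$-almost surely.*

*Proof.* (a) Cover $W_L$ by open balls of radius $\delta L/2$, whose number does not depend on $L$. An empty ball of radius $\delta L$ in $W_L$ contains one of them. Each is empty with probability $Q(\operatorname{dist}(0,\varphi)\ge\delta L/2)$, which tends to $0$.

(b) By (a), almost surely $N_{4r,\theta/4}$ occurs for infinitely many integers $r$. For large $r$ we have $B(x,r)\subset W_{4r}$.

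(c) Fix $z$, $r$ and the cubes. For $M>2r$, let $F_M$ be the event that $\varphi$ meets $B(z,M)$ and that, at each $x\in\varphi\cap B(z,2r)$, it is $r'$-dense for some integer $r'\in[r_0,M]$. This event depends on a bounded window. By (S), on $F_M$ both sides of (3) are also determined by a bounded window. The event that $F_M$ occurs and (3) fails is therefore local and $\mathbb P$-null, hence $Q$-null. Finally, $Q(F_M)\to1$ by (b). ∎

Let $K$ be a half-open cube and $Z$ an almost surely nonempty finite point process in $K$. Tile $\mathbb R^d$ by translates of $K$, and fill them with independent copies of $Z$. Call the result $\widehat Z$.

We call $Z$ a *block* if, almost surely, for each $x\in\widehat Z\cap K$ there is $r\ge r_0$ such that $\widehat Z$ is $r$-dense at $x$ and $B(x,r)$ lies in the union of $K$ and the tiles touching it. The *entropy* and *energy* of the block are
$$|K|^{-1}\operatorname{Ent}_K(Z)\qquad\text{and}\qquad |K|^{-1}\,\mathbb E\sum_{x\in\widehat Z\cap K}\xi(x,\widehat Z).$$

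**Lemma 5.** *Suppose there is a block with entropy at most $u<\infty$ and energy at most $v<\infty$. Then $J(v)\le u$. Moreover, for all $a>v$ and $\delta>0$,*
$$\liminf_{n\to\infty} n^{-d}\log\mathbb P(H_n<a,\,N_{n,\delta})\ge-u.$$

*Proof.* Shift $\widehat Z$ by an independent uniform vector in $K$. The resulting law $Q$ is stationary, gives no mass to $\emptyset$, and has $e(Q)\le v$. For every shift, $W_n$ meets $(1+o(1))n^d/|K|$ tiles. Additivity and convexity of relative entropy give $h(Q)\le u$. Hence $J(v)\le u$.

Let $\widetilde{\mathbb P}_n$ be the law of the process that equals $\widehat Z$ on the tiles meeting $W_n$ and on the tiles touching those, and is an independent Poisson process elsewhere. Its relative entropy with respect to $\mathbb P$ is at most $(u+o(1))n^d$.

By (S), the total scores of the tiles meeting $W_n$ are the same as in $\widehat Z$. They are identically distributed, integrable and finitely dependent. Their sum is at least $n^dH_n$, and every tile is nonempty. By the law of large numbers, $A_n=\{H_n<a\}\cap N_{n,\delta}$ satisfies $\widetilde{\mathbb P}_n(A_n)\to1$. Now apply the standard inequality
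$$\log\mathbb P(A_n)\ge-\frac{\operatorname{Ent}(\widetilde{\mathbb P}_n\,|\,\mathbb P)+\log2}{\widetilde{\mathbb P}_n(A_n)}.\qquad∎$$

## 4. Turning a point process into a block

Set
$$\varepsilon=\frac{\theta}{50\sqrt d},\qquad f_0=\max(1,32r_0),\qquad w(u)=\mathbf 1\{0<u<2\}\bigl(1+\log(2/u)\bigr)^2.$$
Note that $w$ is integrable. For $L\ge t\ge2f_0$ put
$$\Lambda=(-L/2,L/2)^d,\qquad D(z)=\operatorname{dist}(z,\Lambda^c),\qquad S=\{z:|\,\|z\|_\infty-L/2\,|\le3t\}.$$
In this section, constants $C$ depend only on $d$ and on the parameters and constants in (S) and (A).

**Proposition 6.** *Let $\Phi$ be a point process that satisfies each inequality in* (A) *almost surely. Suppose that it almost surely meets every open ball of radius $\varepsilon t/8$ contained in $\Lambda$. Put*
$$\Delta=\mathbb E\Bigl[\mu_\Phi(S)+\sum_{x\in\Phi\cap\Lambda}w(D(x))\Bigr].$$
*Then there is a block whose entropy and energy are at most*
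$$L^{-d}\bigl(\operatorname{Ent}_\Lambda(\Phi)+C\Delta\bigr)\qquad\text{and}\qquad L^{-d}\Bigl(\mathbb E\sum_{x\in\Phi\cap\Lambda}\xi(x,\Phi)+C\Delta\Bigr),$$
*respectively.*

*Proof.* We delete the points outside $\Lambda$ and insert seeds. The seeds are placed finely enough near $\partial\Lambda$ that, when $r_0=0$, no remaining point of $\Phi$ can detect the deletion.

**Step 1: Whitney cubes.** Define
$$f(z)=\max\bigl\{D(z),\ \min(1,\operatorname{dist}(z,\Phi\cap\Lambda)),\ 32r_0\bigr\}.\tag{7}$$
This function is $1$-Lipschitz and bounded. It is bounded away from zero, because $\Phi\cap\Lambda$ is finite and $D(z)+|z-x|\ge D(x)>0$ for $x\in\Lambda$.

Consider the half-open dyadic cubes $c$ whose side $s_c$ satisfies $s_c\le\varepsilon\inf_cf$. The maximal ones partition $\mathbb R^d$; we call them *Whitney cubes*. The parent of a Whitney cube $c$ violates the condition, so $2s_c>\varepsilon(f(z)-2\sqrt d\,s_c)$ for $z\in c$. Hence
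$$\varepsilon f(z)/4\le s_c\le\varepsilon f(z)\qquad(z\in c).\tag{8}$$

Let $z_c$ be the centre of $c$, and put $r_c=s_c/(8\varepsilon)$ and $B_c=B(z_c,2r_c)$. Then $c\subset B(z_c,r_c)$ and
$$r_0\le f(z)/32\le r_c\le f(z)/8\qquad(z\in c).\tag{9}$$
Thus $B_c$ has radius at most $f(z_c)/4$, and $6r_c\le f\le40r_c$ on $B_c$. Together with (8), this yields a constant $m=m(d,\theta)$ such that:

- **(W1)** At most $m$ Whitney cubes meet $B_c$. They have sides in $[r_c/m,r_c]$ and diameters at most $40\sqrt d\,\varepsilon r_c<\theta r_c$.
- **(W2)** Each point $y$ lies in at most $m$ of the balls $B_c$.

For (W2), note that the cubes in question are disjoint, lie in $B(y,f(y)/2)$, and have sides at least $\varepsilon f(y)/5$.

**Step 2: the block.** Call $c$ *deep* if $f(z_c)>t$, and *seeded* otherwise. Given $\Phi$, put independent seeds in all seeded cubes. Let $\omega$ be their union, and set
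$$\Psi=(\Phi\cap\Lambda)\cup\omega.$$
A deep cube lies in $\Lambda$ and has side greater than $\varepsilon t/4$, so it meets $\Phi$. Thus every Whitney cube meets $\Psi$. By (W1),
$$\Psi\text{ is $r_c$-dense at every }x\in\Psi\cap c.\tag{10}$$

Let $s_0$ be the largest power of $2$ not exceeding $\varepsilon f_0$. If a dyadic cube of side $s_0$ meets $\{\|z\|_\infty\ge L/2+2f_0\}$, then $f=f_0$ on it. It is therefore a seeded Whitney cube, whatever $\Phi$ is. Call these cubes *standard*.

Choose $\ell\in s_0\mathbb Z\cap[L/2+4f_0,L/2+5f_0]$, and put $K=[-\ell,\ell)^d$ and $Z=\Psi\cap K$. Then $\Lambda\subset K\subset\Lambda\cup S$. Since $K^c$ is a union of standard cubes, $K$ is a union of Whitney cubes.

For $x\in c\subset K$, (9) gives $B(x,r_c)\subset K^+:=\{\|z\|_\infty\le\ell+f_0\}$. In $K^+\setminus K$, both $\Psi$ and $\widehat Z$ consist of independent seeds of the grid of side $s_0$, independent of the configuration in $K$. We may therefore couple them so that they agree on $K^+$. By (10) and (S), $Z$ is a block, with energy
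$$|K|^{-1}\,\mathbb E\sum_{x\in\Psi\cap K}\xi(x,\Psi).$$

**Step 3: counting cubes.** Let $\mathcal T$ be the family of Whitney cubes $c\subset K$ with $f(z_c)\le2t$. It contains all seeded cubes in $K$, and $B_c\subset S$ for $c\in\mathcal T$. We claim that
$$T:=\sum_{c\in\mathcal T}\bigl(1+\log^+(1/s_c)\bigr)\le C|S|+C\sum_{x\in\Phi\cap\Lambda}w(D(x)).\tag{11}$$

The cubes of side at least $\varepsilon/4$ are disjoint subsets of $S$, so they contribute at most $C|S|$.

If $c$ has side $s<\varepsilon/4$, then $f(z_c)\le4s/\varepsilon<1$. By (7), some $x\in\Phi\cap\Lambda$ satisfies $|x-z_c|\le4s/\varepsilon$ and $D(x)\le8s/\varepsilon<2$. For given $x$ and $s$ there are at most $C$ such cubes. For given $x$, the side $s$ ranges over the powers of $2$ in $[\varepsilon D(x)/8,\varepsilon/4)$. The cubes assigned to $x$ thus contribute at most $Cw(D(x))$.

This proves (11). In particular, $\mathbb ET\le C\Delta$.

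**Step 4: energy.** First note that in (A), for $r\le1$, seeds alone have bounded expected local energy. To see this, apply (3) to a configuration that misses $B(z,2r)$ and meets $B(z,3)$. Such configurations have positive probability. For them the left side of (3) involves only the seeds, and the right side is at most $C_m\bigl(1+|B(0,2)|(1+g(5))\bigr)$.

Our construction uses only countably many choices of $z$, $r$ and cubes, so almost surely $\Phi$ satisfies (A) for all of them at once. Condition on $\Phi$. For a Whitney cube $c\subset K$, put $E_c=\sum_{x\in\Psi\cap c}\xi(x,\Psi)$.

If $c\notin\mathcal T$, then $B_c\subset\Lambda$. Every Whitney cube $c'$ meeting $B_c$ is deep, since $f(z_{c'})\ge\frac34f(z_c)-\theta r_c>t$. Hence $\Psi=\Phi$ on $B_c$. By (10) and (S),
$$E_c=\sum_{x\in\Phi\cap c}\xi(x,\Phi).$$

If $c\in\mathcal T$, then $E_c\le\mathcal E_{z_c,r_c}(\Psi)$ by (10). Let $\omega_c$ be the union of the seeds of the seeded cubes meeting $B_c$. By (W1), it is of the form allowed in (A). We distinguish which term attains the maximum in (7) at $z_c$.

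1. If it is $D(z_c)$, then $B_c\subset\Lambda$. So $\Psi=\Phi\cup\omega_c$ on $B_c$, and (3) applies.
2. If it is the second term, then $B_c$ misses $\Phi\cap\Lambda$ and $r_c\le1$. So $\Psi=\omega_c$ on $B_c$, and the bound for seeds alone applies.
3. If it is $32r_0$, then $r_c\le4r_0$. The last clause of (A) applies to the subset $\Phi\cap\Lambda$.

In each case $\mathbb E[E_c\mid\Phi]\le C(1+\mu_\Phi(B_c))$. Summing over $c$ and using (W2) and (11), we obtain
$$\mathbb E\sum_{x\in\Psi\cap K}\xi(x,\Psi)\le\mathbb E\sum_{x\in\Phi\cap\Lambda}\xi(x,\Phi)+C\Delta.$$

**Step 5: entropy.** Let $U=S\cap K$, so that $\omega\cap K\subset U$. Given $\Phi\cap\Lambda$, the process $\omega\cap K$ has a density with respect to the Poisson process on $U$. Wherever it is nonzero, this density equals
$$\exp(|U|)\prod_{c\subset K\text{ seeded}}\frac{q!}{\min(s_c,b)^{dq}}\le\exp(|U|+CT).$$
By the chain rule, the pair $(\Phi\cap\Lambda,\omega\cap K)$ has relative entropy at most $\operatorname{Ent}_\Lambda(\Phi)+C\Delta$ with respect to independent Poisson processes on $\Lambda$ and $U$.

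Taking the union cannot increase relative entropy. So the same bound holds for $Z$ with respect to the Poisson process of intensity $\mathbf 1_\Lambda+\mathbf 1_U$. Since $K=\Lambda\cup U$, that process has density at most $2^{\psi(U)}$ at $\psi$ with respect to $X\cap K$. Also $Z(U)\le\Phi(S)+qT$. Therefore
$$\operatorname{Ent}_K(Z)\le\operatorname{Ent}_\Lambda(\Phi)+C\Delta+(\log 2)\,\mathbb EZ(U)\le\operatorname{Ent}_\Lambda(\Phi)+C'\Delta.$$
Since $|K|\ge L^d$, the proposition follows. ∎

## 5. Proof of Theorem 1

### Part (i): lower bound

Let $Q$ be stationary with $Q(\{\emptyset\})=0$, $h(Q)<\infty$ and $e(Q)<a$. By (6), its intensity $\lambda$ is finite. Campbell's formula and (2) give
$$\mathbb E_Q\,g(\operatorname{dist}(0,\varphi))=\mathbb E_Q\sum_{x\in\varphi\cap W_1}\int_{V(x,\varphi)}g(|y-x|)\,dy\le e(Q).$$
So the stationary random measure $\mu_\varphi$ has intensity at most $1+\lambda+2e(Q)$.

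Fix $\eta\in(0,1)$ and put $t=\eta L$. The event $G=N_{L,\varepsilon\eta/8}$ depends only on $\varphi\cap\Lambda$. Let $\Phi$ have law $Q(\cdot\mid G)$. By Lemma 4, $Q(G)\to1$, and Proposition 6 applies to $\Phi$ for large $L$.

Let $Y\sim Q$. Since $p\log p\ge-1$,
$$\operatorname{Ent}_\Lambda(\Phi)\le\frac{\operatorname{Ent}_\Lambda(Y)+1}{Q(G)}-\log Q(G)=(h(Q)+o(1))L^d.$$
Conditioning on $G$ multiplies the mean of a nonnegative variable by at most $1/Q(G)$. Moreover, $|S|\le C\eta L^d$ and $\int_\Lambda w(D(x))\,dx\le CL^{d-1}$. Hence
$$\mathbb E\sum_{x\in\Phi\cap\Lambda}\xi(x,\Phi)\le(e(Q)+o(1))L^d,\qquad\Delta\le C_Q(\eta+L^{-1})L^d,$$
for large $L$, with $C_Q$ independent of $\eta$ and $L$.

Taking $\eta$ small and then $L$ large, we get blocks whose entropy and energy exceed $h(Q)$ and $e(Q)$ by arbitrarily little. Apply Lemma 5 and optimize over $Q$. For every $\delta>0$ this gives
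$$\liminf_{n\to\infty} n^{-d}\log\mathbb P(H_n<a,\,N_{n,\delta})\ge-J(a-).\tag{12}$$

### Part (i): upper bound

Put $A_{n,\delta}=\{H_n\le a\}\cap N_{n,\delta}$. These events increase with $\delta$. Suppose that $u<\infty$ satisfies
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty} n^{-d}\log\mathbb P(A_{n,\delta})>-u.$$
We show that $J(a+)\le u$.

Fix $\gamma\in(0,1/12)$, and put $\delta=\varepsilon\gamma^2/8$ and $t=\gamma^2n$. There are arbitrarily large $n$ with $\mathbb P(A_{n,\delta})\ge\exp(-un^d)$. For such $n$, let $\Phi$ have law $\mathbb P(\cdot\mid A_{n,\delta})$. Then $\operatorname{Ent}_{W_n}(\Phi)\le un^d$, and (6) gives $\mathbb E\Phi(W_n)\le(u+2)n^d$.

Since $\delta\le\gamma/4$, every $y\in W':=W_{(1-\gamma/2)n}$ has its nearest point of $\Phi$ in $W_n$. By (2), $\int_{W'}g(\operatorname{dist}(y,\Phi))\,dy\le an^d$. Consequently
$$\mathbb E\,\mu_\Phi(W')\le(u+3+2a)n^d.$$

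Choose $L$ uniformly in $[(1-2\gamma)n,(1-\gamma)n]$. The shell $S$ always lies in $W'$, and it contains a given point with probability at most $12t/(\gamma n)=12\gamma$. For fixed $x$, the mean of $w(D(x))$ is at most $C/(\gamma n)$. So for large $n$, some value of $L$ gives $\Delta\le C_{a,u}\gamma n^d$.

Proposition 6 and Lemma 5 now yield
$$J\left(\frac{a+C'_{a,u}\gamma}{(1-2\gamma)^d}\right)\le\frac{u+C'_{a,u}\gamma}{(1-2\gamma)^d}.$$
Letting $\gamma\downarrow0$ gives $J(a+)\le u$. Together with (12) and the continuity of $J$ at $a\ne a_*$, this proves (i).

### Part (ii)

Here $J$ is finite and continuous on $(0,\infty)$. Clearly $I\le J$.

Let $e(Q)\le a$, and write $Q=p\,\delta_\emptyset+(1-p)Q'$ with $Q'$ stationary and $Q'(\{\emptyset\})=0$. For $\gamma>0$, the assumption $J(\gamma)\le1$ provides an almost surely nonempty $Q''$ with $e(Q'')\le\gamma$ and $h(Q'')\le1+\gamma$. Replace $\delta_\emptyset$ by $Q''$ in the mixture. Since $h$ is affine and $h(\delta_\emptyset)=1$, we get $J(a+\gamma)\le h(Q)+\gamma$. Hence $I=J$, and (12) gives the lower bound in (4).

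For the upper bound, put
$$\xi^r(x,\varphi)=\min(\xi(x,\varphi),r)\,\mathbf 1\{\varphi\text{ is $r'$-dense at $x$ for some integer }r'\in[r_0,r]\}.$$
These scores are bounded, increase with $r$, and have range $r$ by (S). By Lemma 4(b), their limit agrees with $\xi$ at all points, almost surely under every stationary law. So (1) applies. Its proof in [HJT] uses only the bounded approximants, so infinite values of $\xi$ are harmless.

### Part (iii)

The lower bound follows from (12) and $\mathbb P(X\cap W_n=\emptyset)=\exp(-n^d)$.

Fix $\delta\in(0,1/2)$. Suppose that $N_{n,\delta}$ fails and that $X$ meets $W_{(1-2\delta)n}$. On this cube, $\operatorname{dist}(\cdot,X)$ takes the value $0$ and a value at least $\delta n$. So it equals $\delta n/2$ at some point $y$ of the cube.

Every point of $B(y,\delta n/4)$ is at distance at least $\delta n/4$ from $X$, and its nearest point of $X$ lies in $B(y,\delta n)\subset W_n$. By (2),
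$$H_n\ge|B(0,\delta/4)|\,g(\delta n/4),$$
which exceeds $a$ for large $n$. For such $n$,
$$\mathbb P(H_n\le a)\le\mathbb P(A_{n,\delta})+\exp\bigl(-(1-2\delta)^dn^d\bigr).$$
Let $n\to\infty$, then $\delta\downarrow0$, and apply (i). ∎

## 6. Proofs of Theorem 2 and Proposition 3

Let $Q_s$ be the law of a uniformly shifted grid of cubes of side $s\ge1$, each carrying an independent seed. The density formula in Step 5 gives $h(Q_s)\le1+s^{-d}\log q!$. Hence
$$e(Q_s)\to0\text{ as }s\to\infty\quad\Longrightarrow\quad J\le1\text{ on }(0,\infty).\tag{13}$$

For Theorem 2 we take $\theta=1/4$ and $r_0=0$. Suppose $\varphi$ is $r$-dense at $x\in\varphi$. Then $V(x,\varphi)$ contains no point $y$ with $|y-x|=r/4$, since the open ball of radius $r/4$ around $y$ would be empty. By convexity, $V(x,\varphi)\subset B(x,r/4)$. All Voronoi neighbours of $x$ therefore lie in $B(x,r/2)$. This proves (S) for every function of the cell.

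### Theorem 2(a)

For a polytope $P$ and $i\le j\le\dim P$,
$$v_i(P)\le\sum_{G\in\mathcal F_j(P)}v_i(G).\tag{14}$$
Indeed, project $P$ orthogonally onto an $i$-dimensional subspace. A vertex of a nonempty fibre lies in a face of $P$ of dimension at most $i$, and hence in a $j$-face. So the projections of the $j$-faces cover the projection of $P$. Kubota's formula [SW] expresses $v_i$ as a constant times the mean volume of such projections, which gives (14).

We verify (A). Almost surely, $\varphi$ and $\psi=\varphi\cup\omega$ are in general position and have bounded cells. Write $F(\sigma,\psi)=\bigcap_{y\in\sigma}V(y,\psi)$. The $j$-faces of $V(x,\psi)$ are the nonempty sets $F(\sigma,\psi)$ with $x\in\sigma\subset\psi$ and $\#\sigma=d+1-j$. The same description holds for $\varphi$.

Each $\sigma$ contributing to $\mathcal E_{z,r}(\psi)$ lies in $B(z,2r)$ and is counted at most $d+1$ times. Put $\tau=\sigma\cap\varphi$.

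There are at most $2^m$ sets $\sigma$ with $\tau=\emptyset$. Each has $v_i(F(\sigma,\psi))\le Cr^i\le C(1+r^d)$.

If $\tau\ne\emptyset$, then $F(\sigma,\psi)\subset F(\tau,\varphi)$. By monotonicity of $v_i$ and (14),
$$v_i(F(\sigma,\psi))\le\sum_{G\in\mathcal F_j(F(\tau,\varphi))}v_i(G).$$
Each $G$ here is a $j$-face of $V(y,\varphi)$ for some $y\in\varphi\cap B(z,2r)$. A given $G$ lies in at most $d+1$ cells, so it occurs for at most $2^{d+1}$ sets $\tau$. Each $\tau$ arises from at most $2^m$ sets $\sigma$. Summing proves (3).

Under $Q_s$, cells have diameter at most $Cs$ and a bounded number of faces. So $e(Q_s)\le Cs^{i-d}\to0$. Apply (13) and Theorem 1(ii). ∎

### Theorem 2(b)

The Gabriel graph joins $x$ and $y$ if the open ball with diameter $[x,y]$ is empty. The relative neighbourhood graph joins them if the intersection of the open balls of radius $|x-y|$ around $x$ and $y$ is empty. It is a subgraph of the Gabriel graph.

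In both graphs, the midpoint of an edge lies in the cells of both endpoints. So edges at an $r$-dense point $x$ have length at most $r/2$, and their presence is decided within $B(x,r/2)$. This gives (S).

For (A), consider the edges contributing to $\mathcal E_{z,r}(\varphi\cup\omega)$. They lie in $B(z,2r)$, and each has weight at most $r^\alpha\le1+r^d$. Edges between two points of $\varphi$ were present before the insertion. There are at most $m^2$ edges within $\omega$.

An edge between $u\in\omega$ and $y\in\varphi$ forces $(u+y)/2\in V(y,\varphi)\cap B(z,2r)$. Each $u$ has density at most $(m/r)^d$. The expected number of these edges is thus at most
$$m\,(m/r)^d\,2^d\sum_{y\in\varphi}|V(y,\varphi)\cap B(z,2r)|=m^{d+1}4^d|B(0,1)|.$$
This proves (3).

It remains to show $J\le1$. For $\alpha=d$ the grid $Q_s$ does not suffice, so we use a different process. It is enough to treat the Gabriel graph.

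Let $\Sigma$ be the union of the hyperplanes $\{x_i=k\}$ and $\{x_i-x_j=k\}$, for $k\in\mathbb Z$ and $i\ne j$. They cut $\mathbb R^d$ into translates of $d!$ simplices (the Freudenthal triangulation). For $d\ge2$, a simplex has no parallel facets. So there is $c\in(0,1)$ such that $|\nu-\nu'|\le2(1-c)$ for any two outer unit facet normals of one of these simplices. We claim that
$$\operatorname{dist}\bigl(\tfrac{x+y}2,\Sigma\bigr)\le(1-c)\tfrac{|x-y|}2\qquad(x,y\in\Sigma).\tag{15}$$

We may assume that the midpoint $z$ is interior to a simplex. Let $v=(x-y)/|x-y|$. The rays from $z$ in directions $v$ and $-v$ leave the simplex within distance $|x-y|/2$, through facets with normals $\nu$ and $\nu'$. Hence $\operatorname{dist}(z,\Sigma)$ is at most both $\frac12|x-y|\,\nu\cdot v$ and $-\frac12|x-y|\,\nu'\cdot v$. Averaging these two bounds gives (15).

Let $\Sigma_s$ be the $1$-neighbourhood of $s\Sigma$. Let $Q_s'$ be the law of $X\cap\Sigma_s$, shifted by a uniform vector in $[0,s)^d$. It is stationary and almost surely nonempty. Also $h(Q'_s)\le1$, since emptying a set costs relative entropy equal to its volume.

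Let $x,y\in\Sigma_s$ be at distance $\rho$. By (15), their midpoint is within $(1-c)\rho/2+2$ of a hyperplane of $s\Sigma$. So for $\rho\ge\rho_0$, the ball with diameter $[x,y]$ meets $\Sigma_s$ in volume at least $c'\rho^{d-1}$. Here $\rho_0$ and $c'>0$ do not depend on $s$.

The set $\Sigma_s$ has volume fraction at most $C/s$. The Mecke formula therefore gives
$$e(Q'_s)\le\frac Cs\int_{\mathbb R^d}|y|^\alpha\exp\bigl(-c'|y|^{d-1}\mathbf 1\{|y|\ge\rho_0\}\bigr)\,dy\longrightarrow0.$$
Thus $J\le1$ on $(0,\infty)$, and Theorem 1(ii) applies. ∎

### Theorem 2(c)

Let $\kappa=|B(0,1)|$ and $g(u)=u^{\alpha-d}/\kappa$. Since $V\subset B(x,\operatorname{diam}V)$ for $V=V(x,\varphi)$, inequality (2) holds.

Insertion shrinks the old cells, so for (A) we need only bound the new ones. Suppose $\varphi\cup\omega$ is $r$-dense at $u\in\omega\cap B(z,r)$. Let $y$ be a point of its cell farthest from $u$, and put $\rho=|y-u|\le r/4$. Then $\operatorname{dist}(\cdot,\varphi)\ge\rho/2$ on $B(y,\rho/2)\subset B(z,2r)$. Hence
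$$\xi(u,\varphi\cup\omega)\le(2\rho)^\alpha=4^\alpha\,\kappa(\rho/2)^dg(\rho/2)\le4^\alpha\mu_\varphi(B(z,2r)).$$
This proves (A).

The diameter of the typical Poisson–Voronoi cell has exponentially decaying tails, so $0<e(\mathbb P)<\infty$. The Poisson process of intensity $\lambda$ has finite entropy and energy $\lambda^{1-\alpha/d}e(\mathbb P)$. Thus $a_*=0$, and Theorem 1(iii) gives (5) for all $a>0$.

If $Q$ is almost surely nonempty with intensity $\lambda<\infty$, its typical cell has mean volume $1/\lambda$. By Jensen's inequality, $e(Q)\ge\kappa^{-\alpha/d}\lambda^{1-\alpha/d}$. Since $h(Q)\ge\lambda-2$, it follows that $J(a)\to\infty$ as $a\downarrow0$.

The rate $\min(1,J)$ therefore equals $1$ near $0$ and vanishes at $e(\mathbb P)$, so it is not convex. On the other hand, mixing $\mathbb P$ with $\delta_\emptyset$ gives $I(a)\le1-a/e(\mathbb P)<1$ for $0<a\le e(\mathbb P)$. ∎

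### Proposition 3

Insert the points of $\omega$ one at a time. The intermediate processes are absolutely continuous with respect to $\mathbb P$, so weak decrease applies at each step. At most $km$ old points end with a larger score. Hence
$$\mathcal E_{z,r}(\varphi\cup\omega)\le\sum_{x\in\varphi\cap B(z,r)}\xi(x,\varphi)+(k+1)m\beta(r).$$
For $r\le4r_0$ and any subset of $\varphi$, use instead the bound $(\varphi(B(z,r))+m)\beta(r)$. This proves (A). Finally, $e(Q_s)\le s^{-d}\beta(Cs)$ for large $s$, so (13) applies when $\beta(r)=o(r^d)$.

*Nearest-neighbour graphs.* Take $r_0=0$, $q=k+1$ and $b=1$. Choose $\theta$ so that an open ball of radius $r/4$ contains $k+1$ disjoint open balls of radius $\theta r$. Draw arrows from each point to its $k$ nearest neighbours.

An arrow of length at least $r/4$ into or out of $x$ yields an open ball of radius $r/4$ in $B(x,r/2)$ with at most $k$ points. So at an $r$-dense point all arrows are shorter than $r/4$, which gives (S).

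Arrows from seed points have length at most $\sqrt d$, and insertion can only shorten the arrows from an old point. This gives (A) for the undirected graph. In the bidirectional graph, edges involving a seed point have length at most $\sqrt d$, and all other edges were present before. In both cases $e(Q_s)=O(s^{-d})$.

*Random geometric graphs.* Take $r_0$ to be the connection radius, so that (S) holds. The scores are increasing, so the last clause of (A) follows from (3).

For $u\in\omega$, put $N=\varphi(B(u,r_0)\cap B(z,2r))$. The contributing edges at $u$ have total weight at most $r_0^\alpha(N+m)$. The contributing $k$-cliques containing $u$ number at most $(N+m)^{k-1}$. By the pigeonhole principle, a fixed fraction of the $N$ points are mutually adjacent. So for the clique score, $N^{k}\le C(1+\mu_\varphi(B(z,2r)))$. This gives (A) for both scores, and again $e(Q_s)=O(s^{-d})$. ∎

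## 7. Scope

**Abstract hypotheses.** We do not claim to recover [HJT, HW] for arbitrary abstract stabilization radii, or for arbitrary increasing finite-range scores. Some condition such as (S), going beyond $\mathbb P$-almost sure stabilization, is needed in any case. For example, let $\xi=0$ on configurations of upper density greater than $1$, and $\xi=1$ otherwise. Then $I\equiv0$, although $H_n=X(W_n)/n^d$ almost surely.

**Macroscopic holes.** Formula (5) does not follow from (S) and (A) alone. Take $d=1$ and $\xi=|V(x,\varphi)|$, which satisfies (A) by Proposition 3. Then $J(a)=\infty$ for $a<1$. However, $H_n\le a$ whenever there are points within distance $1$ outside both ends of $W_n$, and $W_n$ has a gap of length $2(1-a)n+3$ at one end. For $a\in(1/2,1)$ the rate is thus at most $2(1-a)<1$.

**Remaining cases.** We have not treated Delaunay edge lengths, or the graphs of Theorem 2(b) with $\alpha>d$.
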